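\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\lamg}{\lambda_{\mathrm g}}
\newcommand{\lamh}{\lambda_{\mathrm h}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Var}{Var}

\title{The Online Threshold for Common Induced Subgraphs\\ at All Edge Densities}
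\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how large a common induced subgraph an online algorithm can find in two independent random graphs $\G(n,p_1)$ and $\G(n,p_2)$, for all fixed $p_1,p_2\in(0,1)$. For $p_1=p_2=1/2$, Gamarnik, R\'acz, and Schoenbach~\cite{GRS26} proved that the answer is asymptotically half of the optimum, and they asked about general densities. We give a variational formula for the threshold, with a matching algorithm and impossibility theorem. The threshold is half of the optimum if and only if
\[
\rho:=p_1p_2+(1-p_1)(1-p_2)\ \ge\ \max\{p_1,1-p_1,p_2,1-p_2\}^2 .
\]
When this inequality fails, a polynomial-time online algorithm beats one half. When it is strict, as it is whenever $p_1=p_2$, we locate the threshold up to an additive constant: the best probability of exceeding $2\log_{1/\rho}n$ by $r$ vertices is $\rho^{r^2/2+O(r\log r)}$, for $r$ up to order $\log n$.
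\end{abstract}

\section{Introduction}

A \emph{common induced subgraph} of two graphs $G_1$ and $G_2$ is given by vertex sets $S_1$ and $S_2$ with $G_1[S_1]\cong G_2[S_2]$. We call such a pair a \emph{solution}, and its \emph{size} is $|S_1|$. Throughout, $G_1\sim\G(n,p_1)$ and $G_2\sim\G(n,p_2)$ are independent, and $p_1,p_2\in(0,1)$ are fixed.

For $p_1=p_2=1/2$, the largest solution has size $(4+o(1))\log_2n$ with high probability~\cite{CD23}. Gamarnik, R\'acz, and Schoenbach~\cite{GRS26} showed that a greedy algorithm reaches $2\log_2n-O(\log\log n)$. Their main theorem states that every online algorithm reaches $(2+\eps)\log_2n$ with probability at most $n^{-\Omega(\log n)}$. The first open problem in their paper concerns other densities. This leads to the following question.

\begin{center}
\emph{For which densities is half of the optimum the online barrier, and what replaces it elsewhere?}
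\end{center}

The answer depends on two parameters,
\[
\rho:=p_1p_2+(1-p_1)(1-p_2)\qquad\text{and}\qquad p_*:=\max\{p_1,1-p_1,p_2,1-p_2\}.
\]

\begin{theorem}[Threshold, informal]
For all $p_1,p_2$, online algorithms have a sharp threshold at $\lambda^{-1}\log n$, where $\lambda$ is the value of a deterministic variational problem. If $\rho\ge p_*^2$, the threshold is half of the optimum. If $\rho<p_*^2$, it lies strictly between half of the optimum and the optimum, and one half can be beaten in polynomial time.
\end{theorem}

For example, when $(p_1,p_2)=(p,1-p)$, the half-optimality barrier holds exactly for $1/3\le p\le 2/3$. Our second result sharpens the barrier throughout the region $\rho>p_*^2$. This region contains the setting of~\cite{GRS26}, where the result replaces the error $\eps\log_2n$ by a constant.

\begin{theorem}[Window, informal]
If $\rho>p_*^2$ and $r\to\infty$ arbitrarily slowly, then a greedy algorithm reaches size $2\log_{1/\rho}n-r$ with high probability, while every online algorithm reaches size $2\log_{1/\rho}n+r$ with vanishing probability.
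\end{theorem}

We work in the model of~\cite[Definition~1]{GRS26}, with no further restriction.

\begin{definition}[Online algorithms]\label{def:online}
An online algorithm starts from $S_1=S_2=\emptyset$ and runs for $n$ rounds. In each round it picks one unprocessed vertex of each graph and learns its adjacencies to the processed vertices of that graph. It may then add one processed vertex to each of $S_1$ and $S_2$, provided that at least one of the two was picked in this round and that $G_1[S_1]\cong G_2[S_2]$ afterwards. Vertices are never removed. All choices may depend on everything seen so far and on an independent random seed. We write $|\Alg|$ for the final size reached by the algorithm $\Alg$.
\end{definition}

There is no bound on running time. Also, the algorithm does not commit to an isomorphism, and may use a different one after each addition.

\subsection{Plans and the algorithms they define}

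For $q\in[0,1]$ and $j\in\{1,2\}$, set
\begin{align*}
h(q)&:=-q\log q-(1-q)\log(1-q), & D_j&:=c_j-h,\\
c_j(q)&:=-q\log p_j-(1-q)\log(1-p_j), & D_0&:=\tfrac12(D_1+D_2+h).
\end{align*}
These functions take values in $[0,\kappa]$, where $\kappa:=-\log(1-p_*)$, and $D_0,D_1,D_2$ are strictly convex. Surya, Warnke, and Zhu~\cite{SWZ25} proved that with high probability the largest solution has size
\begin{equation}\label{eq:opt}
\Bigl(\frac{2}{\lamg}+o(1)\Bigr)\log n,\qquad\text{where}\qquad \lamg:=\min_{q\in[0,1]}\max\{D_0(q),D_1(q),D_2(q)\}.
\end{equation}

An online algorithm can set processed vertices aside and insert them much later. The next definition records the order in which vertices are chosen, together with the edge densities that the algorithm aims for.

\begin{definition}[Plans]\label{def:plan}
A \emph{slot} is a pair $(a,j)\in[K]\times\{1,2\}$, with \emph{position} $a$ and \emph{side} $j$. For a set $C$ of slots, let $C_j:=\{a:(a,j)\in C\}$, and call the positions in $C_1\cap C_2$ \emph{complete}. Given densities $q_e\in[0,1]$ for $e\in\binom{[K]}2$, put
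\[
\Phi(C):=\sum_{e\in\binom{C_1}2}D_1(q_e)+\sum_{e\in\binom{C_2}2}D_2(q_e)+\sum_{e\in\binom{C_1\cap C_2}2}h(q_e).
\]
A \emph{plan} of size $K$ consists of such densities and an ordered partition of the slots into \emph{blocks}. Each block is either a \emph{reservation}, which completes no position, or an \emph{addition}, which consists of all the still missing slots of one position. If $C$ is the union of the blocks before $B$, the \emph{width} of $B$ is
\[
\max_{\emptyset\ne A\subseteq B}\frac{\Phi(C\cup A)-\Phi(C)}{|A|}.
\]
The width of a plan is the largest width of its blocks. Let $\lambda_K$ be the least width of a plan of size $K$, and let $\lambda:=\lim_{K\to\infty}\lambda_K/K$.
\end{definition}

\begin{theorem}[The variational problem]\label{thm:value}
\leavevmode
\begin{enumerate}
\item[(a)] The limit $\lambda$ exists, and $-2\kappa\le\lambda_K-\lambda K\le2\kappa\sqrt{K\log(3K)}$ for all $K$.
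\item[(b)] If $\rho\ge p_*^2$, then $\lambda=\lamg=\frac12\log(1/\rho)$.
\item[(c)] If $\rho<p_*^2$, then $\lamg/2<\lambda<\lamg$. Moreover, for some $\eta>0$ and all large $K$, there is a plan of size $K$ and width at most $(1-\eta)\lamg K$ whose blocks have at most two slots.
\item[(d)] For fixed $p_2$, we have $\lambda/\lamg\to1/2$ as $p_1\to0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Algorithms, formal]\label{thm:alg}
Fix $\delta>0$. Given a plan of size $K=O(\log n)$ and width at most $(1-2\delta)\log n$, there is an online algorithm that reaches size $K$ with probability $1-n^{-\Omega(1)}$. If all blocks have at most two slots, it uses $n^{2+o(1)}$ arithmetic operations. In particular, for every $\eps>0$ some online algorithm reaches size $(1-\eps)\lambda^{-1}\log n$ with high probability.
\end{theorem}

\subsection{Matching limits for online algorithms}

Our main result says that no online algorithm does better than the best plan.

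\begin{theorem}[Impossibility, formal]\label{thm:imp}
For all $p_1,p_2\in(0,1)$ and $\eps>0$, there is $c>0$ such that, for all large $n$, every online algorithm $\Alg$ satisfies
\[
\Pr\bigl(|\Alg|\ge(1+\eps)\lambda^{-1}\log n\bigr)\le n^{-c\log n}.
\]
\end{theorem}

By~\eqref{eq:opt}, the best online approximation ratio is therefore $\lamg/(2\lambda)$. By Theorem~\ref{thm:value}, this ratio lies in $[1/2,1)$, equals $1/2$ exactly when $\rho\ge p_*^2$, and can be arbitrarily close to $1$.

\begin{theorem}[Window, formal]\label{thm:window}
Suppose that $\rho>p_*^2$, and let $\ell:=\lceil2\log_{1/\rho}n\rceil$. There are $c,C>0$ such that, for all large $n$ and all integers $2\le r\le c\log n$,
\[
\rho^{r^2/2+Cr\log r}\ \le\ \sup_{\Alg\text{ online}}\Pr(|\Alg|\ge\ell+r)\ \le\ \rho^{r^2/2-Cr\log r}.
\]
A polynomial-time greedy algorithm attains the lower bound, and it reaches size $\ell-r$ with probability at least $1-Cr^2\rho^{r/2}$. If $p_1=p_2=1/2$, then $c$ may be any constant.
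\end{theorem}

In particular, for $p_1=p_2=1/2$ and fixed $\eps>0$, the best probability of reaching $(2+\eps)\log_2n$ is $n^{-(\eps^2/2+o(1))\log_2n}$. This identifies the exponent in the main theorem of~\cite{GRS26}.

\subsection{Related work}

\paragraph{The optimum.} Two-point concentration of the optimum was proved by Chatterjee and Diaconis~\cite{CD23} at density $1/2$ and by Surya, Warnke, and Zhu~\cite{SWZ25} at all densities. See~\cite{DKY24} for another approach and~\cite{DK26} for hypergraphs.

\paragraph{Online barriers.} The closest work is~\cite{GRS26}, which adapts the stopping times and correlated inputs of Gamarnik, K{\i}z{\i}lda\u{g}, and Warnke~\cite{GKW25}. It is also observed in~\cite{GRS26} that postponed decisions allow exhaustive search in the one-graph problem, and our reservations exploit the same freedom. Sharp online thresholds are known for balanced independent sets~\cite{DKM25}, independent sets in hypergraphs~\cite{DDK26}, and induced matchings~\cite{DKMMW26}. The last of these papers replaces correlated inputs by a first moment bound at a stopping time. We also work with a single input.

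\paragraph{Techniques.} The selection rule behind Theorem~\ref{thm:alg} is a sequential form of the likelihood encoder~\cite{SCP16}, and its analysis is a soft covering argument in the sense of Wyner~\cite{Wyn75}. Width and closure are modeled on the safe extensions and closures of Shelah and Spencer~\cite{SS88}. We bound extension counts by high moments, as in~\cite{JOR04}. This is a first moment bound over many overlapping copies, akin to the multi-overlap arguments of~\cite{RV17,GKW25}.

\subsection{Open problems}

\paragraph{The value of $\lambda$.} When $\rho<p_*^2$ we have no closed form for $\lambda$, although Theorem~\ref{thm:value}(a) approximates it to any accuracy by a finite problem. What do optimal plans look like?

\paragraph{Efficient algorithms.} A large reservation takes quasipolynomial time in our algorithm. Do plans with bounded blocks describe the limit of polynomial-time algorithms?

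\paragraph{Many graphs.} Our proof of Theorem~\ref{thm:imp} uses that each addition contains at most one previously processed vertex. What is the threshold for three or more graphs of arbitrary densities?

\subsection{Notation}

Logarithms are natural, $L:=\log n$, $x_+:=\max\{x,0\}$, and $(a,b]$ denotes an interval of integers. The \emph{status} of a vertex pair is its edge indicator. The \emph{pattern} of a vertex on a tuple of other vertices is the vector of the corresponding statuses. Its \emph{row} is its pattern on the current solution in its own graph, listed in order of insertion. We write $\mu_j$ for the product $\mathrm{Bern}(p_j)$ measure in any dimension. Implicit constants may depend on $p_1$ and $p_2$.

\subsection{Outline}

Section~\ref{sec:ideas} sketches the arguments. Section~\ref{sec:value} proves Theorem~\ref{thm:value}. Section~\ref{sec:alg} proves Theorem~\ref{thm:alg} and the lower bounds in Theorem~\ref{thm:window}. Section~\ref{sec:imp} proves Theorem~\ref{thm:imp}, and Section~\ref{sec:window} completes the proof of Theorem~\ref{thm:window}.

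\section{Proof ideas}\label{sec:ideas}

\subsection{Beating one half}

To extend a solution of size $k$ by a row of density $q$, a greedy algorithm needs such a row in each graph, and it needs two of them to coincide. The three expected counts are about $ne^{-kD_1(q)}$, $ne^{-kD_2(q)}$, and $n^2e^{-2kD_0(q)}$. So it stalls at $k\approx L/\lamg$.

Suppose that $p_*=1-p_1$. The condition $\rho<p_*^2$ says that, at this point, $G_1$ still has many vertices with an almost empty row. What is missing is a partner in $G_2$. We can arrange for partners in advance. Reserve a small set in $G_2$, and choose the early vertices of the solution, for which there is room to spare, among its non-neighbors. Once greedy stalls, match the reserved vertices to new vertices of $G_1$. A plan is a general scheme of this kind.

\subsection{Why plans are optimal}

An arbitrary algorithm does not announce its reservations, so we infer them from its output. At each time we define a \emph{closure}: a set of later solution vertices whose adjacencies are unusually costly for their number. Almost all of the closure must have been processed already, and there are few possibilities for it. We can thus treat it as a reservation. If the output is too large, the resulting plan has many additions of width greater than $L$, and each of them is polynomially unlikely.

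Changes of isomorphism are controlled by automorphisms. An addition that can be made in many equivalent ways must shrink the automorphism group, and so it is rare. To obtain a constant window we show more: an online algorithm cannot store symmetry. At size $\ell$, the expected number of automorphisms of its solution is bounded.

\section{Analysis of the variational problem}\label{sec:value}

An increment $\Phi(C\cup A)-\Phi(C)$ is a sum of terms in $[0,2\kappa]$, one for each pair of positions that meets a position of $A$. Hence deleting positions from a plan leaves a plan and does not increase the width of any block. In particular, $\lambda_K$ is nondecreasing.

Consider an addition at position $a$ and a position $b$ that is already complete. If the block is the single slot $(a,j)$, then $b$ contributes $c_j(q_{ab})$. If the block has two slots, then $b$ contributes $D_1(q_{ab})$, $D_2(q_{ab})$, and $2D_0(q_{ab})$ to its three nonempty subsets. Put $\lamh:=\log(1/p_*)=\min_{j,q}c_j(q)$, and let $q^*$ be the unique minimizer in~\eqref{eq:opt}.

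\begin{proof}[Proof of Theorem~\ref{thm:value}]
\emph{Part (a).} Take an optimal plan of size $K$ and replace each position by $b$ copies. Copies of distinct positions inherit their density, and copies of the same position get density $0$. Replace each reservation by the set of all copies of its slots, and each addition by $b$ consecutive additions.

Consider a subset $A$ of a new block. Pairs of copies of one position contribute at most $2\kappa b|A|$ to its increment. The other pairs contribute at most $b\lambda_K|A|$. This is immediate for additions. For a reservation, keep one uniformly random copy of each position. This recovers the old plan, and it retains each such pair with probability $b^{-2}$ and each slot with probability $b^{-1}$. Taking expectations in the old width bound proves the claim.

Thus $\lambda_{bK}\le b(\lambda_K+2\kappa)$. With monotonicity, this gives $\limsup_{K'}\lambda_{K'}/K'\le(\lambda_K+2\kappa)/K$ for every $K$. So the limit exists and the lower bound holds.

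For the upper bound, take an optimal plan of size $K'>K$. In a reservation, the term of each pair can be split among its one or two slots in the block so that every slot receives at most $\lambda_{K'}$. Indeed, by max-flow min-cut such a splitting exists if and only if the block has width at most $\lambda_{K'}$ (compare~\cite{Hak65}). The width of the plan is then certified by at most three inequalities for each position $a$, each of the form $\sum_{b\ne a}x_{ab}\le\lambda_{K'}$ with $x_{ab}\in[0,2\kappa]$.

Keep a uniformly random set of $K$ positions. Given that $a$ is kept, Hoeffding's inequality for sampling without replacement shows that each of its restricted sums exceeds
\[
\frac{K-1}{K'-1}\lambda_{K'}+2\kappa\sqrt{K\log(3K)}
\]
with probability at most $(3K)^{-2}$. The expected number of violations is less than $1$, so this quantity bounds $\lambda_K$. Now let $K'\to\infty$.

\emph{Part (b).} The plan with $q\equiv q^*$ and no reservations has width $(K-1)\lamg$. Conversely, the last block of any plan is an addition. Its width is at least $(K-1)\lamh$ if it has one slot and, by convexity, at least $(K-1)\lamg$ if it has two. Hence
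\begin{equation}\label{eq:sandwich}
\min\{\lamg,\lamh\}\le\lambda\le\lamg .
\end{equation}
The minimum of $D_0$ is $\frac12\log(1/\rho)$, attained at $\hat p:=p_1p_2/\rho$. If $\rho\ge p_*^2$, then $D_0(\hat p)\le\lamh$, and so $D_j(\hat p)=2D_0(\hat p)-c_{3-j}(\hat p)\le D_0(\hat p)$. Thus $\lamg=D_0(\hat p)\le\lamh$, and~\eqref{eq:sandwich} gives (b).

\emph{Part (c), upper bound.} Now $\lamg\ge D_0(\hat p)>\lamh$. By exchanging the graphs and complementing both if needed, assume that $\lamh=c_1(0)$. Let $x:=\lceil\eta K\rceil$ and $y:=\lceil\kappa x/\lamg\rceil$. Split $[K]$ into consecutive intervals $P,Q,R$ of sizes $K-x-y$, $y$, and $x$. Use density $q^*$ inside $P\cup Q$, density $0$ between $P$ and $R$, and density $p_2$ on all other pairs.

First reserve the slots $(a,2)$ with $a\in R$, one at a time. These blocks have width $0$, since $D_2(p_2)=0$. Then add the positions in order. Additions in $P$, $Q$, and $R$ have widths at most
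\[
(K-x-y)\lamg+\kappa x,\qquad (K-x)\lamg,\qquad K\lamh+\kappa(x+y),
\]
respectively. For small $\eta$ and large $K$, all three are at most $(K-x)\lamg$.

\emph{Part (c), lower bound.} We first claim that $D_0(q^*)=\lamg$. If not, then exactly one of $D_1(q^*)$ and $D_2(q^*)$ equals $\lamg$, because $2D_0\ge D_1+D_2$. Then $q^*$ is a local minimizer of that convex function, whose minimum is $0$. This contradicts $\lamg>0$. It follows that
\begin{equation}\label{eq:cstar}
c_j(q^*)=2\lamg-D_{3-j}(q^*)\ge\lamg\qquad(j=1,2).
\end{equation}

Suppose that $\lambda\le\lamg/2$, and take optimal plans with $K\to\infty$. Sum the width bound over the blocks, taking $A$ to be the whole block or its part on one side. This gives $\sum_eD_j(q_e)\le K\lambda_K$ for $j=0,1,2$. So the average of each $D_j(q_e)$ is at most $\lamg+o(1)$. By strict convexity, every subsequential limit of the empirical law of the $q_e$ is the point mass at $q^*$. That is, $\sum_e|q_e-q^*|=o(K^2)$.

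Hence some position $a$ among the last $o(K)$ to be completed has $\sum_b|q_{ab}-q^*|=o(K)$. By continuity and~\eqref{eq:cstar}, its addition has width at least $(1-o(1))\lamg K$, a contradiction.

\emph{Part (d).} Take $q\equiv0$ and reserve all of side $2$ in one block. This gives $\lambda\le\max\{c_2(0)/2,c_1(0)\}$, which tends to $c_2(0)/2$ as $p_1\to0$. Meanwhile $D_1(q^*)\le\lamg\le\max\{c_1(0),c_2(0)\}$ stays bounded, which forces $q^*\to0$. Therefore $\lamg\ge D_2(q^*)\to c_2(0)$. Since $\lambda>\lamg/2$, this proves (d).
\end{proof}

\section{Analysis of the algorithms}\label{sec:alg}

\subsection{Following a plan}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
A \emph{configuration} on a set $C$ of slots is a graph on $C_1$ together with a graph on $C_2$. We compare two laws on configurations. Under $\mu$, the two graphs are independent, with edge probabilities $p_1$ and $p_2$. Under $\nu$, both are restrictions of one graph on $[K]$, in which each pair $e$ is an edge independently with probability $q_e$. Let $\Lambda_C$ be the likelihood ratio of $\nu$ to $\mu$ for the configuration on $C$. Computing pair by pair gives $\E_\nu\log\Lambda_C=\Phi(C)$.

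\emph{The algorithm.} Process the vertices in their natural order. List the slots block by block, and let $N:=\lfloor n/(2K)\rfloor$. The \emph{pool} of the $m$th slot is the set of vertices $((m-1)N,mN]$ in the graph of its side.

Suppose that the slots of $C$ have been filled, and let $B$ be the next block. A tuple $\xi$, with one vertex from each pool of $B$, extends the current configuration to $C\cup B$. Call the extension \emph{good} if
\[
\Lambda_{C\cup A}/\Lambda_C\le n^{(1-\delta)|A|}\qquad\text{for all }A\subseteq B.
\]
Set $w(\xi):=N^{-|B|}\Lambda_{C\cup B}/\Lambda_C$ if it is good, and $w(\xi):=0$ otherwise. Draw $U$ uniformly from $[0,1]$. List the tuples in the order in which their last vertices are processed, and select the first one at which the running total of $w$ exceeds $U$. If $B$ is an addition, insert the two vertices of its position in that same round. If no tuple is selected, the algorithm fails and adds nothing further.

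A selected tuple contains a vertex of the current round. Its configuration has positive probability under $\nu$, so the two sides agree on the complete positions. Hence this is a valid online algorithm. When $|B|\le2$, it computes at most $N^2$ weights for the block, which gives the bound on operations.

\emph{One block.} Condition on the earlier blocks, with current configuration $y$, and let $W:=\sum_\xi w(\xi)$. All pairs that meet a pool of $B$ are independent of this conditioning. Therefore
\[
\E W=\nu(\text{good}\mid y)\le1 .
\]
Suppose that $\xi$ and $\xi'$ agree exactly on $A\subseteq B$. Their configurations share the part on $C\cup A$, and are independent given that part. Given that part, each weight has mean at most $N^{-|B|}\Lambda_{C\cup A}/\Lambda_C$, and it vanishes unless $\Lambda_{C\cup A}/\Lambda_C\le n^{(1-\delta)|A|}$. This ratio has mean $1$, so $\E[w(\xi)w(\xi')]\le N^{-2|B|}n^{(1-\delta)|A|}$. There are at most $N^{2|B|-|A|}$ such pairs of tuples, and those with $A=\emptyset$ are independent. Thus
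\[
\Var W\le\sum_{\emptyset\ne A\subseteq B}\bigl(n^{1-\delta}/N\bigr)^{|A|}\le n^{-\delta+o(1)}.
\]
The block therefore fails with conditional probability
\begin{equation}\label{eq:fail}
\E(1-W)_+\le1-\E W+\sqrt{\Var W}\le\nu(\text{not good}\mid y)+n^{-\delta/3}.
\end{equation}

\emph{All blocks.} Given the graphs and the earlier choices, $\xi$ is selected with probability at most $w(\xi)$. So, given the earlier blocks, an extension $y'$ of $y$ is produced with probability at most $\nu(y'\mid y)$. By induction, the algorithm arrives at any configuration $y$ with probability at most $\nu(y)$. Averaging~\eqref{eq:fail}, it fails at $B$ with probability at most $\nu(\text{not good})+n^{-\delta/3}$.

Under $\nu$, the variable $\log(\Lambda_{C\cup A}/\Lambda_C)$ is a sum of at most $|A|K$ independent terms. Each term is at most $2\kappa$, has nonnegative mean, and has variance $O(1)$ uniformly in $q_e$. The mean of the sum is at most $(1-2\delta)L|A|$, by the width assumption. By Bernstein's inequality, the sum exceeds $(1-\delta)L|A|$ with probability $n^{-\Omega(|A|)}$. Summing over nonempty $A$ and over the at most $2K$ blocks bounds the failure probability by $n^{-\Omega(1)}$.

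The last assertion of the theorem follows from $\lambda_K/K\to\lambda$.
\end{proof}

\subsection{A greedy algorithm with phases}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:window}]
For $1\le k\le\ell+cL$, give phase $k$ the next
\[
N_k:=\Bigl\lfloor\frac{n}{3(1+|k-\ell|)^2}\Bigr\rfloor
\]
rounds. These lengths sum to at most $n$. As soon as two vertices of the current phase, one in each graph, have equal rows, add them and wait for the next phase. One of the two belongs to the current round. Stop if a phase contains no such pair.

Given that the earlier phases succeed, let $X$ count such pairs in phase $k$. Then $\E X=N_k^2\rho^{k-1}$. Two distinct pairs that share a vertex both count with probability at most $(p_*\rho)^{k-1}\le\rho^{3(k-1)/2}$. With $x_k:=(\E X)^{-1/2}$, it follows that $\E X^2\le(1+x_k)^2(\E X)^2$. So the phase succeeds with probability at least $(1+x_k)^{-2}$. Since $n^2\rho^{\ell-1}>1$, we have
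\[
x_k\le4(1+|k-\ell|)^2\rho^{(\ell-k)/2}.
\]
The product of $(1+x_k)^{-2}$ over $k\le\ell-r$ is therefore $1-O(r^2\rho^{r/2})$, and the product over $k\le\ell+r$ is at least $\rho^{r^2/2+O(r\log r)}$.
\end{proof}

\section{Proof of impossibility at all densities}\label{sec:imp}

\subsection{Preliminaries}

All our bounds are uniform over algorithms, so we may fix the seed. Relabel the vertices of each graph by the round in which they are processed. Whatever the history, each round reveals new independent Bernoulli variables. So the relabeled graphs have the original joint law, and the state after round $t$ is measurable with respect to the $\sigma$-field $\cF_t$ generated by the two subgraphs on $[t]$.

Let $\tau_k$ be the round in which the solution reaches size $k$, with $\tau_0=0$ and $\tau_k=\infty$ if this never happens. We call this addition \emph{step $k$}, and we let $v_{k,j}$ be the vertex of $G_j$ that it adds. Let $\theta_k$ be the least $j$ with $v_{k,j}=\tau_k$. The vertex on side $\theta_k$ is called \emph{fresh} and the other one \emph{old}. Let $H_{k,j}$ be the graph on $[k]$ induced by $v_{1,j},\dots,v_{k,j}$. We write $H_k$ when only its isomorphism type matters.

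For a graph $H$ and $x\in\{0,1\}^{V(H)}$, let $H+x$ be $H$ with a new vertex of pattern $x$. If $H'$ has one more vertex than $H$, define
\[
s(H,H'):=\#\{x:H+x\cong H'\},\qquad m(H,H'):=\#\{w\in V(H'):H'-w\cong H\}.
\]
Put $s_k:=s(H_{k-1},H_k)$, $m_k:=m(H_{k-1},H_k)$, and $g_k:=|\Aut H_k|$.

\begin{lemma}\label{lem:aut}
We have $s(H,H')\,|\Aut H'|=m(H,H')\,|\Aut H|$. Consequently, $s_kg_k=m_kg_{k-1}$ and $\prod_{k\le K}s_k\le K!$.
\end{lemma}

\begin{proof}
Count the induced embeddings of $H$ in $H'$. Grouping them by the omitted vertex gives the right side. Each embedding extends to an isomorphism $H+x\to H'$ for a unique $x$, which gives the left side. The last bound follows by telescoping, since $m_k\le k$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $\{i,j\}=\{1,2\}$ and $\beta>0$. Condition on $\cF_{\tau_{k-1}}$, where $\tau_{k-1}<\infty$. Fix a tuple $\xi$ of distinct processed vertices of $G_j$ outside the solution, and a set $\cU$ of patterns on $\xi$. Let $W$ be a set of vertices of $G_i$ outside the solution, such that the membership of each $v$ is determined by its adjacencies to $[\tau_{k-1}]$ in $G_i$. Let $\cB\in\cF_{\tau_k}$ be the event that:
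\begin{itemize}
\item step $k$ occurs, $\theta_k=j$, $v_{k,i}\in W$, and the pattern of $v_{k,j}$ on $\xi$ lies in $\cU$;
\item the set of rows, in $\{0,1\}^{k-1}$, of the vertices in $W\cap[\tau_k]$ has $\mu_j$-measure at most $\beta$.
\end{itemize}
Then $\E[s_k^{-1}\mathbf 1_{\cB}\mid\cF_{\tau_{k-1}}]\le n\beta\,\mu_j(\cU)$.
\end{lemma}

\begin{proof}
Condition also on all of $G_i$. This does not change the law of the unrevealed part of $G_j$. Let $\mathcal Z$ be the set of rows of the longest initial segment of $W$ whose rows have measure at most $\beta$. On $\cB$, the row of the old vertex lies in $\mathcal Z$.

For $z\in\mathcal Z$, let $s(z)$ be the number of rows $x$ with $H_{k-1,j}+x\cong H_{k-1,i}+z$. Comparing edge counts shows that each such $x$ has as many ones as $z$. So a given vertex $u>\tau_{k-1}$ of $G_j$ has such a row, and has a pattern on $\xi$ in $\cU$, with probability $s(z)\mu_j(z)\mu_j(\cU)$. If the old row is $z$, then $s_k=s(z)$. Divide by $s(z)$ and sum over $u$ and $z$.
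\end{proof}

We allow $\xi$ to be empty, in which case the factor $\mu_j(\cU)$ is $1$. Since $\cB\in\cF_{\tau_k}$, bounds from Lemma~\ref{lem:step} for different steps may be multiplied. The next lemma will supply $\beta$.

\begin{lemma}\label{lem:uniform}
Fix a family of $e^{O(L^2)}$ functions $f:\{0,1\}^k\to[0,1]$, where $k=O(L)$ may depend on $f$. With probability $1-e^{-\Omega(L^3)}$, for both sides $i$, every $f$ in the family, and every tuple $\xi$ of $k$ distinct vertices,
\[
\sum_{v\notin\xi}f(\text{pattern of $v$ on $\xi$ in $G_i$})\le6n\,\E_{\mu_i}f+L^3 .
\]
\end{lemma}

\begin{proof}
The summands are independent and lie in $[0,1]$. By the Chernoff bound, such a sum exceeds any $x$ that is at least six times its mean with probability at most $2^{-x}$. Take a union bound over the $e^{O(L^2)}$ choices of $i$, $f$, and $\xi$.
\end{proof}

\subsection{From an output to a plan}

Let $K:=\lceil(1+\eps)L/\lambda\rceil$. Fix a small $\delta>0$ and put $\Delta:=\delta^6L^2$. For the rest of this section, constants in $O(\cdot)$ depend only on $p_1,p_2,\eps$, while constants in $\Omega(\cdot)$ may also depend on $\delta$. We take $n$ large in terms of $\delta$.

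\paragraph{Typical statuses.} Let $q_e\in(0,1)$ for $e\in\binom{[K]}2$. For a set $E$ of pairs, write $h(E):=\sum_{e\in E}h(q_e)$, and similarly for $c_j$ and $D_j$. We use two kinds of pair sets:
\[
(S\mid S'):=\tbinom S2\setminus\tbinom{S'}2\quad\text{for }S'\subseteq S,\qquad (a,T):=\{\{a,b\}:b\in T\}\quad\text{for }a\notin T.
\]
Call $z\in\{0,1\}^E$ \emph{$x$-typical} if $|\sum_{e\in E}(z_e-q_e)\phi_e|\le x$ for each of the three weightings
\[
\phi_e=\log\frac{q_e}{1-q_e},\qquad\phi_e=\log\frac{p_1}{1-p_1},\qquad\phi_e=\log\frac{p_2}{1-p_2}.
\]
Such a $z$ has probability at least $e^{-h(E)-x}$ under $\bigotimes_e\mathrm{Bern}(q_e)$. Hence the set $\cT$ of $x$-typical vectors satisfies
\begin{equation}\label{eq:typical}
|\cT|\le e^{h(E)+x},\qquad\mu_j(z)\le e^{-c_j(E)+x}\ \text{ for }z\in\cT,\qquad\mu_j(\cT)\le e^{-D_j(E)+2x}.
\end{equation}

\paragraph{The graph of old rows.} The labeled graphs $H_{K,1}$ and $H_{K,2}$ may differ, so we combine them. On $\{\tau_K<\infty\}$, define a graph $Z$ on $[K]$ as follows. For $b<a$, let $Z_{ab}$ be the status of $\{a,b\}$ in $H_{K,3-\theta_a}$, that is, on the side where step $a$ is old.

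There is a deterministic family of $e^{o(L^2)}$ arrays $q$, with entries in $(0,1)$, such that every graph $Z$ on $[K]$ satisfies the following for some member $q$:
\begin{equation}\label{eq:regular}
\Bigl|\sum_{a\in A,\ b\in B,\ a\ne b}(Z_{ab}-q_{ab})\phi_{ab}\Bigr|\le\Delta\qquad\text{for all }A,B\subseteq[K]\text{ and all three weightings}.
\end{equation}
Indeed, let $1/\eta$ be a large integer. Szemer\'edi's regularity lemma~\cite{Sze78} gives an equitable partition of $[K]$ into at least $1/\eta$ and at most $M(\eta)$ parts, in which all but an $\eta$ fraction of the pairs of parts are $\eta$-regular. Between two parts, let $q$ be the edge density rounded to the nearest of $\eta,2\eta,\dots,1-\eta$. Inside parts, let $q=1/2$. Each weighting is constant on pairs of parts and is $O(\log(1/\eta))$ in absolute value. So the sum in~\eqref{eq:regular} is $O(\eta\log(1/\eta)K^2)$, which is at most $\Delta$ for small $\eta=\eta(\delta)$. There are at most $M^K\eta^{-M^2}$ possible arrays.

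From now on, fix $q$ in this family and fix a value of $\theta=(\theta_1,\dots,\theta_K)$. Let $\cE$ be the event that $\tau_K<\infty$, the fresh sides are given by $\theta$, and~\eqref{eq:regular} holds. On $\cE$, the graph $Z$ is $\Delta$-typical on every set $(S\mid S')$, since the sum over $\binom S2$ is half of the sum in~\eqref{eq:regular} with $A=B=S$.

\paragraph{Closures.} The multiples of $\lfloor\delta L\rfloor$ in $\{0,\dots,K-1\}$ are called \emph{checkpoints}. The \emph{segment} of a checkpoint $t$ is $(t,t^+]$, where $t^+:=\min\{t+\lfloor\delta L\rfloor,K\}$. Let $O_j:=\{a:\theta_a\ne j\}$ be the set of positions that are old on side $j$, and put
\[
f_j(S):=D_j\bigl(\tbinom S2\bigr)-(1+\delta)L|S|.
\]
The \emph{closure} $X_{t,j}$ is an inclusion-minimal maximizer of $f_j$ among the sets $S$ with $[t]\subseteq S\subseteq[t]\cup O_j$. For $t\le t'$, supermodularity of $f_j$ gives
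\[
f_j(X_{t,j}\cap X_{t',j})\ge f_j(X_{t,j})+f_j(X_{t',j})-f_j(X_{t,j}\cup X_{t',j})\ge f_j(X_{t,j}).
\]
By minimality, $X_{t,j}\subseteq X_{t',j}$.

For $a\in(t,t^+]$ and either side $j$, let
\[
F_j(a):=D_j(a,[t])+D_j\bigl(a,X_{t,j}\setminus[t^+]\bigr).
\]
Now take $j=\theta_a$ and $i=3-j$, and define
\[
\chi(a):=\begin{cases}0&\text{if }a\in X_{t,i},\\ \min\bigl\{h(a,[t]),\,(L-F_i(a))_+\bigr\}&\text{otherwise.}\end{cases}
\]
Up to small errors, $e^{\chi(a)}$ will bound the number of rows that the old side can offer at step $a$. Call $a$ \emph{expensive} if
\begin{equation}\label{eq:expensive}
F_j(a)+h(a,[t])-\chi(a)>(1+\sqrt\delta)L .
\end{equation}
The closures and the expensive positions depend only on $(\theta,q)$.

\begin{proof}[Proof of Theorem~\ref{thm:imp}]
There are $e^{o(L^2)}$ choices of $(\theta,q)$, so it suffices to prove that $\Pr(\cE)\le e^{-\Omega(L^2)}$, uniformly in this choice. By Lemma~\ref{lem:plan} below, either $|X_{0,j}|>\delta^4L$ for some $j$, or some segment contains more than $\delta^2L$ expensive positions. In the first case, apply Lemma~\ref{lem:processed} with $t=0$, noting that no vertex has been processed at time $\tau_0=0$. In the second case, apply Lemma~\ref{lem:expensive}.
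\end{proof}

\begin{lemma}\label{lem:plan}
If $\delta$ is small enough, then either $|X_{0,j}|>\delta^4L$ for some $j$, or some segment contains more than $\delta^2L$ expensive positions.
\end{lemma}

\begin{proof}
Suppose not. We build a plan with densities $q$. First reserve $X_{0,j}$ on side $j$, for both $j$. Then take the checkpoints $t$ in order. Add the positions of $(t,t^+]$ in increasing order and, if $t^+<K$, reserve $X_{t^+,j}\setminus(X_{t,j}\cup[t^+])$ on side $j$, for both $j$. Empty blocks are omitted. A slot $(a,\theta_a)$ is never reserved, so this is a plan.

Consider a subset $A$ of the reservation that follows $(t,t^+]$. Since $X_{t,j}$ maximizes $f_j$, we have
\[
D_j(X_{t,j}\cup A_j\mid X_{t,j})\le(1+\delta)L|A_j|.
\]
The pairs between $A_j$ and the segment contribute at most $\kappa\delta L|A_j|$ more. So this reservation has width at most $(1+O(\delta))L$.

Next consider the addition of a position $a\in(t,t^+]$ that is not expensive. Let $j=\theta_a$ and $i=3-j$. Pairs inside the segment contribute $O(\delta L)$ to each increment, and we leave them out. If $a\in X_{t,i}$, then the block is the single slot $(a,j)$, and its increment is $F_j(a)+h(a,[t])\le(1+\sqrt\delta)L$. Otherwise the block has two slots, and its three increments satisfy
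\begin{gather*}
F_i(a)\le(1+\delta)L,\qquad F_j(a)\le(1+\sqrt\delta)L,\\
F_i(a)+F_j(a)+h(a,[t])\le(1+\sqrt\delta)L+\max\{L,F_i(a)\}.
\end{gather*}
The first bound holds because $f_i(X_{t,i}\cup\{a\})\le f_i(X_{t,i})$. The other two hold because~\eqref{eq:expensive} fails.

Delete the expensive positions and the positions in $X_{0,1}\cup X_{0,2}$. There are $O(1/\delta)$ segments, so this removes $O(\delta L)$ positions. What remains is a plan of size $K'=K-O(\delta L)$ and width at most $(1+O(\sqrt\delta))L$. But Theorem~\ref{thm:value}(a) gives $\lambda_{K'}\ge\lambda K'-2\kappa\ge(1+\eps-O(\delta))L$. This is a contradiction for small $\delta$.
\end{proof}

\subsection{Closures act as reservations}

Fix a checkpoint $t$ and a side $j$, and write $X:=X_{t,j}$. For $[t]\subseteq S\subseteq X$, put
\[
u_j(S):=f_j(X)-f_j(S)=D_j(X\mid S)-(1+\delta)L|X\setminus S|.
\]
An injection $\xi:S\to V(G_j)$ is a \emph{candidate} if, whenever $[t]\subseteq S'\subseteq S$, the statuses of the images of the pairs in $(S\mid S')$ are $\Delta$-typical. In each pair of $(X\mid[t])$ the larger position belongs to $O_j$, so $Z$ records its status on side $j$. Hence, on $\cE$, the map $a\mapsto v_{a,j}$ is a candidate on every such $S$.

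\begin{lemma}\label{lem:few}
With probability $1-e^{-\Omega(L^3)}$, for all $t,j,S$ as above, every injection $[t]\to V(G_j)$ extends to at most $e^{u_j(S)+4\Delta}$ candidates on $S$.
\end{lemma}

\begin{proof}
Fix $t,j,S$ and the injection. Let $Y$ count its extensions to candidates, and let $m:=\lceil L\rceil$. Expand $\E Y^m$ as a sum over sequences of injective extensions $\xi^1,\dots,\xi^m$. Let $S_r$ consist of $[t]$ and the positions that $\xi^r$ maps into the images of $\xi^1,\dots,\xi^{r-1}$. Given the earlier maps and $S_r$, there are at most $(mK)^Kn^{|S\setminus S_r|}$ choices of $\xi^r$.

The images under $\xi^r$ of the pair sets $(S\mid S_r)$ are disjoint for different $r$. By~\eqref{eq:typical}, they are $\Delta$-typical independently, with probabilities at most $e^{-D_j(S\mid S_r)+2\Delta}$. Since $X$ maximizes $f_j$,
\[
L|S\setminus S_r|-D_j(S\mid S_r)\le f_j(S_r)-f_j(S)\le u_j(S).
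\]
Summing over the at most $2^K$ values of each $S_r$, we obtain
\[
\E Y^m\le\bigl((2mK)^Ke^{u_j(S)+2\Delta}\bigr)^m\le e^{m(u_j(S)+3\Delta)}.
\]
Markov's inequality bounds the failure probability by $e^{-m\Delta}$. A union bound over $e^{O(L^2)}$ choices finishes the proof.
\end{proof}

Let $\cL_j(S)$ be the list of candidates on $S$ that take values in $[\tau_t]$ and map $b$ to $v_{b,j}$ for all $b\le t$. This list is $\cF_{\tau_t}$-measurable. Call it \emph{short} if $|\cL_j(S)|\le e^{u_j(S)+4\Delta}$. By Lemma~\ref{lem:few}, all lists are short with probability $1-e^{-\Omega(L^3)}$. On $\cE$, let
\[
R_{t,j}:=\{a\in X_{t,j}:v_{a,j}\le\tau_t\}\supseteq[t]
\]
be the part of the closure that has been processed by time $\tau_t$.

\begin{lemma}\label{lem:processed}
For all $t$ and $j$, we have $\Pr\bigl(\cE\cap\{|X_{t,j}\setminus R_{t,j}|>\delta^4L\}\bigr)\le e^{-\Omega(L^2)}$.
\end{lemma}

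\begin{proof}
Suppose that $\cE$ holds and $R_{t,j}=S$. Then some member of $\cL_j(S)$ extends to $X$, using vertices larger than $\tau_t$, with $\Delta$-typical statuses on $(X\mid S)$. All these statuses are unrevealed at time $\tau_t$. Given $\cF_{\tau_t}$, if the list is short, the expected number of such extensions is at most
\[
e^{u_j(S)+4\Delta}\,n^{|X\setminus S|}\,e^{-D_j(X\mid S)+2\Delta}=e^{-\delta L|X\setminus S|+6\Delta}.
\]
When $|X\setminus S|>\delta^4L$, this is at most $e^{-\delta^5L^2/2}$. Sum over the at most $2^K$ sets $S$.
\end{proof}

\begin{lemma}\label{lem:expensive}
If some segment $(t,t^+]$ contains more than $\delta^2L$ expensive positions, then $\Pr(\cE)\le e^{-\Omega(L^2)}$.
\end{lemma}

\begin{proof}
For $a\in(t,t^+]$ and $T\subseteq(t^+,K]$, consider the indicator that a pattern indexed by $[t]\cup T$ is $\delta L$-typical on both $(a,[t])$ and $(a,T)$. Let $\cG$ be the event of Lemma~\ref{lem:uniform} for these indicators.

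By Lemma~\ref{lem:processed}, we may restrict to outcomes with $R_{t,j}=S_j$ for $j=1,2$, where $|X_{t,j}\setminus S_j|\le\delta^4L$. Fix such $S_1$ and $S_2$, and put $T_j:=S_j\setminus[t^+]$. We have $u_j(S_j)\le\kappa K\delta^4L$, so a short list $\cL_j(S_j)$ has at most $e^{O(\delta^4L^2)}$ members.

On $\cE$, all but $O(\delta^4L)$ positions $a$ of the segment have the following properties.
\begin{enumerate}
\item[(i)] $s_a\le e^{\delta L}$.
\item[(ii)] $Z$ is $\delta L$-typical on each of $(a,[t])$, $(a,T_1)$, and $(a,T_2)$.
\item[(iii)] For both sides $i$, if $a\in X_{t,i}$ then $a\in S_i$.
\end{enumerate}
Indeed, (i) fails for at most $\log(K!)/(\delta L)=o(L)$ positions, by Lemma~\ref{lem:aut}. For each set, weighting, and sign in (ii), applying~\eqref{eq:regular} to the violating positions shows that there are at most $\Delta/(\delta L)=\delta^5L$ of them. Property (iii) fails for at most $2\delta^4L$ positions. So there is a set $B$ of at least $\delta^2L/2$ expensive positions of the segment that satisfy (i)--(iii).

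Fix $B$. Condition on $\cF_{\tau_t}$, assume that both lists are short, and fix $\xi_j\in\cL_j(S_j)$ for $j=1,2$. We bound the probability that $\cE$ and $\cG$ hold, that (i)--(iii) hold on $B$, and that $v_{b,j}=\xi_j(b)$ for all $b\in S_j$ and both $j$.

Let $a\in B$, $j=\theta_a$, and $i=3-j$. We apply Lemma~\ref{lem:step} to step $a$. We may assume that $\xi_1(T_1)$ and $\xi_2(T_2)$ are outside the solution at time $\tau_{a-1}$, since otherwise our event has already failed. Take $\xi=\xi_j|_{T_j}$, and let $\cU$ be the set of $\delta L$-typical patterns for $(a,T_j)$. Let $W$ consist of the vertices of $G_i$, outside the solution and $\xi_i(T_i)$, whose patterns on $\xi_i|_{[t]}$ and $\xi_i|_{T_i}$ are $\delta L$-typical for $(a,[t])$ and $(a,T_i)$. If $a\in X_{t,i}$, intersect $W$ with $\{\xi_i(a)\}$.

The graph $Z$ records side $i$ on $(a,[t])$ and $(a,T_i)$, and it records side $j$ on $(a,T_j)$. So on our event, $v_{a,i}\in W$ and the pattern of $v_{a,j}$ on $\xi$ lies in $\cU$.

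We now count the rows of $W$. By~\eqref{eq:typical}, there are at most $e^{h(a,[t])+\delta L}2^{\delta L}$ of them, where the last factor accounts for the coordinates in the segment. On $\cG$ we also have
\[
|W|\le6n\,e^{-D_i(a,[t])-D_i(a,T_i)+4\delta L}+L^3\le e^{(L-F_i(a))_++O(\delta L)},
\]
because $T_i$ omits at most $\delta^4L$ elements of $X_{t,i}\setminus[t^+]$. Finally, $|W|\le1$ if $a\in X_{t,i}$. In all cases $W$ has at most $e^{\chi(a)+O(\delta L)}$ distinct rows. By~\eqref{eq:typical}, we may therefore take
\[
\beta=e^{\chi(a)-c_j(a,[t])+O(\delta L)},\qquad\text{and we have}\qquad\mu_j(\cU)\le e^{-D_j(a,T_j)+2\delta L}.
\]
Moreover, $c_j(a,[t])+D_j(a,T_j)\ge F_j(a)+h(a,[t])-O(\delta L)$. Since $a$ is expensive, the event $\cB$ of Lemma~\ref{lem:step} satisfies
\[
\Pr\bigl(\cB\cap\{s_a\le e^{\delta L}\}\mid\cF_{\tau_{a-1}}\bigr)\le e^{\delta L}\,n\beta\,\mu_j(\cU)\le e^{-\sqrt\delta L+O(\delta L)}\le e^{-\delta L}.
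\]

Multiplying over $a\in B$ gives at most $e^{-\delta^3L^2/2}$. There are $e^{O(\delta^4L^2)}$ choices of $(\xi_1,\xi_2)$ and at most $8^K$ choices of $(S_1,S_2,B)$. For small $\delta$ the sum is $e^{-\Omega(L^2)}$. The outcomes that we discarded are covered by Lemmas~\ref{lem:uniform}, \ref{lem:few}, and~\ref{lem:processed}.
\end{proof}

\section{Proof of the constant window}\label{sec:window}

We keep the notation $\tau_k,s_k,m_k,g_k$, and now assume that $\rho>p_*^2$. Recall that $n^2\rho^\ell\le1$. Since $p_*/\rho<\rho^{-1/2}$, we can choose $c,\gamma>0$ such that, for large $n$,
\begin{equation}\label{eq:margin}
p_*^k\le n^{1-\gamma}\rho^k\qquad\text{for all }k\le\ell+cL .
\end{equation}
If $p_1=p_2=1/2$, then $p_*=\rho$ and any $c$ works.

We use the following \emph{test sets} $\cT\subseteq\{0,1\}^k$, for $k\le\ell+cL$. The whole cube is a test set. The others are specified by two graphs $H,H'$ on $[k]$, a collection of disjoint pairs in $[k]$, and an integer $1\le b\le\ell$. Such a set consists of all $z$ for which $s(H',H'+z)\le b^{4b}$ and $H'+z\cong H+x$ for some $x$ that is constant on each of the given pairs. There are $e^{O(L^2)}$ test sets.

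Let $\cG$ be the event of Lemma~\ref{lem:uniform} for the functions $p_*^{-k}\mu_j(z)\mathbf 1\{z\in\cT\}$. On $\cG$, for $\{i,j\}=\{1,2\}$ and every current solution of size $k$, the rows in $\cT$ that occur in $G_i$ have $\mu_j$-measure at most
\begin{equation}\label{eq:beta}
6n\sum_{z\in\cT}\mu_1(z)\mu_2(z)+L^3p_*^k .
\end{equation}

The theorem follows from the next lemma, whose proof we defer.

\begin{lemma}\label{lem:rigid}
Uniformly over online algorithms:
\begin{enumerate}
\item[(a)] with probability $1-n^{-\Omega(1)}$, every step $k$ with $\ell<k\le\ell+\sqrt\ell$ that occurs has $m_k=1$;
\item[(b)] $\E[g_\ell\mathbf 1\{\tau_\ell<\infty\}]=O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:window}]
For $\ell<k\le\ell+r$, let $\cB_k$ be the union over $j$ of the events of Lemma~\ref{lem:step} with $\xi$ empty, $W$ the set of all vertices outside the solution, and $\beta=7n\rho^{k-1}$. By~\eqref{eq:margin} and~\eqref{eq:beta}, we have $\cG\cap\{\tau_k<\infty\}\subseteq\cB_k$. Lemma~\ref{lem:step} gives
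\[
\E[s_k^{-1}\mathbf 1_{\cB_k}\mid\cF_{\tau_{k-1}}]\le14n^2\rho^{k-1}\le14\rho^{k-1-\ell}.
\]
If $\tau_{\ell+r}<\infty$, then $1\le g_{\ell+r}=g_\ell\prod_{k=\ell+1}^{\ell+r}(m_k/s_k)$ by Lemma~\ref{lem:aut}. With Lemma~\ref{lem:rigid}(b), this yields, for every $M\ge1$,
\[
\Pr\Bigl(\cG,\ \tau_{\ell+r}<\infty,\ \prod_{k=\ell+1}^{\ell+r}m_k\le M\Bigr)\le M\,\E\Bigl[g_\ell\prod_{k=\ell+1}^{\ell+r}s_k^{-1}\mathbf 1_{\cB_k}\Bigr]\le O(M)\,14^r\rho^{\binom r2}.
\]
If $r\ge\ell^{1/3}$, take $M=(\ell+r)^r=e^{O(r\log r)}$, which always bounds the product. If $r<\ell^{1/3}$, take $M=1$. By Lemma~\ref{lem:rigid}(a), this discards probability at most $n^{-\Omega(1)}\le\rho^{r^2}$. In both cases $\Pr(\cG^c)\le e^{-\Omega(L^3)}\le\rho^{r^2}$, and the bound follows.
\end{proof}

To prove Lemma~\ref{lem:rigid}, we show that rows added near the threshold must distinguish most earlier vertices. Let $I$ be an interval of steps and $P$ a set of earlier positions. Two distinct positions of $P$ are \emph{$I$-twins} if, on side $1$ of the solution, they have the same neighbors in $I$. Let $P^I$ be the set of elements of $P$ that have an $I$-twin in $P$.

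\begin{lemma}\label{lem:twins}
There are constants $b_0,c_0>0$ such that the following holds for large $n$. Let $b_0\le b\le2\sqrt\ell$ and $\ell-4b\le k\le\ell-b$. Let $I=(k,k+b]$, and let $P\subseteq[k]$ be $\cF_{\tau_k}$-measurable. Then
\[
\Pr\Bigl(\cG,\ \tau_{k+b}<\infty,\ |P|\le b^2,\ \prod_{a\in I}s_a\le(b^2)!,\ |P^I|>3b^{3/2}\Bigr)\le e^{-c_0b^{5/2}}.
\]
\end{lemma}

\begin{proof}
On this event, $P$ contains $d:=\lceil b^{3/2}\rceil$ disjoint pairs of $I$-twins. Also, at least $b/2$ steps $a\in I$ have $s_a\le b^{4b}$, because $(b^2)!\le b^{2b^2}$. Condition on $\cF_{\tau_k}$, and fix these pairs and these steps. There are at most $b^{4d}2^b$ choices.

At a chosen step $a$, the row on side $1$ is constant on each of the $d$ pairs. If the old side is $i$, the old row thus lies in the test set $\cT$ given by $H=H_{a-1,1}$, $H'=H_{a-1,i}$, the pairs, and $b$. Each $x$ in the definition of $\cT$ accounts for at most $b^{4b}$ rows $z$, all with as many ones as $x$. Therefore
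\[
\sum_{z\in\cT}\mu_1(z)\mu_2(z)\le b^{4b}\rho^{a-1}\zeta^d,\qquad\text{where }\zeta:=\hat p^2+(1-\hat p)^2<1\text{ and }\hat p=p_1p_2/\rho .
\]
Since $d=o(L)$, inequality~\eqref{eq:margin} shows that~\eqref{eq:beta} is at most $\beta:=7nb^{4b}\rho^{a-1}\zeta^d$.

Apply Lemma~\ref{lem:step} for both values of $j$, with $W$ the set of vertices whose row lies in $\cT$. Together with $s_a\le b^{4b}$, it bounds the conditional probability for this step by
\[
2b^{4b}n\beta\le14\,b^{8b}\rho^{-4b}\zeta^d\le\zeta^{d/2},
\]
if $b_0$ is large. The total probability is at most $b^{4d}2^b\zeta^{db/4}\le\zeta^{db/8}$, again for large $b_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
We may take $b_0\ge256$ to be a power of two. Let $B$ be the power of two in $[\sqrt\ell,2\sqrt\ell)$.

\emph{Part (a).} Let $P:=[\ell-4B]$. Let $\cR$ be the event that $\tau_{\ell-2B}<\infty$ and $|P^I|\le3B^{3/2}$ for both $I=(\ell-4B,\ell-3B]$ and $I=(\ell-3B,\ell-2B]$. Since $\ell\le B^2$, Lemmas~\ref{lem:aut} and~\ref{lem:twins} give
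\begin{equation}\label{eq:R}
\Pr(\tau_{\ell-2B}<\infty,\ \cR^c)\le e^{-\Omega(L^{5/4})}.
\end{equation}

Suppose that $\cR$ holds and that size $k$ is reached, where $\ell-2B\le k\le\ell+B$. We claim that $H_k$ and all the graphs $H_k-w$ have at most $k^{5B+3B^{3/2}}=n^{o(1)}$ automorphisms. Work on side $1$, and choose one of the two intervals $I$ that avoids $w$. The positions of $P\setminus P^I$ have distinct neighborhoods in $I$. So an automorphism that fixes all of its vertices in $P^I\cup(\ell-4B,k]$ is the identity. Every automorphism is therefore determined by its values on this set, which proves the claim.

If $m_{k+1}>1$, then the fresh row $x$ satisfies $(H_k+x)-w\cong H_k$ for some $w\in[k]$. By Lemma~\ref{lem:aut}, the number of such rows is at most
\[
\sum_{w\in[k]}2\,s(H_k-w,H_k)\le2k^2\max_w|\Aut(H_k-w)|=n^{o(1)}.
\]
Given $\cF_{\tau_k}$, some unprocessed vertex has such a row with probability at most $n^{1+o(1)}p_*^k\le n^{-\gamma+o(1)}$, by~\eqref{eq:margin}. Let $\cN$ be the event that some step $k\in(\ell-2B,\ell+B]$ occurs with $m_k>1$. We have shown that
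\begin{equation}\label{eq:N}
\Pr(\cR\cap\cN)\le n^{-\gamma+o(1)}.
\end{equation}
Together with~\eqref{eq:R}, this proves (a).

\emph{Part (b).} We work on $\{\tau_\ell<\infty\}$. Since $g_\ell\le\ell!=e^{O(L\log L)}$, the event $\cG^c\cup\cR^c$ contributes $o(1)$ to the expectation, by~\eqref{eq:R}. On $\cR$ we have $g_\ell\le n^{o(1)}$, so $\cR\cap\cN$ contributes $o(1)$ by~\eqref{eq:N}. It remains to treat $\cG\cap\cN^c$.

If $m_k=1$, then every automorphism of $H_{k,1}$ fixes $k$ and restricts to an automorphism of $H_{k-1,1}$. So on $\cN^c$, for $\ell-2B\le k\le\ell$, the sequence $g_k$ is nonincreasing, and all automorphisms of $H_{k,1}$ fix $(\ell-2B,k]$ pointwise. For $b=B,B/2,\dots,b_0$, put $I_b:=(\ell-2b,\ell-b]$, and define
\[
P_B:=[\ell-2B],\qquad P_{b/2}:=(P_b)^{I_b}.
\]
The set $P_b$ is $\cF_{\tau_{\ell-2b}}$-measurable. Automorphisms of $H_{\ell-2b,1}$ move only points of $P_b$. This is clear for $b=B$. For smaller $b$, a moved point and its image both lie in $P_{2b}$ by induction, and they are $I_{2b}$-twins because $I_{2b}$ is fixed pointwise. Consequently,
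\begin{equation}\label{eq:support}
g_\ell\le g_{\ell-2b}\le|P_b|!\qquad\text{and}\qquad\prod_{a\in I_b}s_a=\frac{g_{\ell-2b}}{g_{\ell-b}}\le|P_b|!\,.
\end{equation}

Call the scale $b$ \emph{bad} if $|P_{b/2}|>3b^{3/2}$. We have $|P_B|\le B^2$, and $3b^{3/2}\le(b/2)^2$ for $b\ge b_0$. Hence $|P_b|\le b^2$ whenever no larger scale is bad. If no scale is bad, then $g_\ell\le(b_0^2)!$. If $b$ is the largest bad scale, then~\eqref{eq:support} shows that $g_\ell\le(b^2)!$ and that the event of Lemma~\ref{lem:twins} holds for $P_b$ and $I_b$. The contribution of $\cG\cap\cN^c$ is therefore at most
\[
(b_0^2)!+\sum_{b\ge b_0}(b^2)!\,e^{-c_0b^{5/2}}=O(1).\qedhere
\]
\end{proof}

\begin{thebibliography}{DKMMW26}

\bibitem[CD23]{CD23} S.~Chatterjee and P.~Diaconis. Isomorphisms between random graphs. \emph{J. Combin. Theory Ser. B} 160 (2023).

\bibitem[DDK+26]{DDK26} A.~Dhawan, N.~U. Dinh, E.~C. K{\i}z{\i}lda\u{g}, N.~Maitra, and B.~A. \c{S}ahin. Algorithmic phase transition for large independent sets in dense hypergraphs. arXiv:2605.05618, 2026.

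\bibitem[DKM25]{DKM25} A.~Dhawan, E.~C. K{\i}z{\i}lda\u{g}, and N.~Maitra. Sharp online hardness for large balanced independent sets. arXiv:2508.20785, 2025.

\bibitem[DKM+26]{DKMMW26} A.~Dhawan, E.~C. K{\i}z{\i}lda\u{g}, N.~Maitra, C.~Mao, and T.~L.~H. Wee. Half-optimal induced matchings in random graphs: online and low-degree algorithms. arXiv:2610.40369, 2026.

\bibitem[DK26]{DK26} D.~Diamantidis and T.~Konstantopoulos. The largest common induced subhypergraph of two random hypergraphs with possibly different parameters. arXiv:2612.08970, 2026.

\bibitem[DKY24]{DKY24} D.~Diamantidis, T.~Konstantopoulos, and L.~Yuan. A combinatorial approach to phase transitions in random graph isomorphism problems. arXiv:2410.00214, 2024.

\bibitem[GKW25]{GKW25} D.~Gamarnik, E.~C. K{\i}z{\i}lda\u{g}, and L.~Warnke. Optimal hardness of online algorithms for large independent sets. arXiv:2504.11450, 2025.

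\bibitem[GRS26]{GRS26} D.~Gamarnik, M.~Z. R\'acz, and G.~Schoenbach. Optimal hardness of online algorithms for large common induced subgraphs. arXiv:2605.03893, 2026.

\bibitem[Hak65]{Hak65} S.~L. Hakimi. On the degrees of the vertices of a directed graph. \emph{J. Franklin Inst.} 279 (1965).

\bibitem[JOR04]{JOR04} S.~Janson, K.~Oleszkiewicz, and A.~Ruci\'nski. Upper tails for subgraph counts in random graphs. \emph{Israel J. Math.} 142 (2004).

\bibitem[RV17]{RV17} M.~Rahman and B.~Vir\'ag. Local algorithms for independent sets are half-optimal. \emph{Ann. Probab.} 45 (2017).

\bibitem[SS88]{SS88} S.~Shelah and J.~Spencer. Zero-one laws for sparse random graphs. \emph{J. Amer. Math. Soc.} 1 (1988).

\bibitem[SCP16]{SCP16} E.~C. Song, P.~Cuff, and H.~V. Poor. The likelihood encoder for lossy compression. \emph{IEEE Trans. Inform. Theory} 62 (2016).

\bibitem[SWZ25]{SWZ25} E.~Surya, L.~Warnke, and E.~Zhu. Isomorphisms between dense random graphs. \emph{Combinatorica} 45 (2025).

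\bibitem[Sze78]{Sze78} E.~Szemer\'edi. Regular partitions of graphs. In \emph{Probl\`emes combinatoires et th\'eorie des graphes}, CNRS, Paris, 1978.

\bibitem[Wyn75]{Wyn75} A.~D. Wyner. The common information of two dependent random variables. \emph{IEEE Trans. Inform. Theory} 21 (1975).

\end{thebibliography}

\end{document}
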